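# Intrinsic volumes of random inscribed polytopes: exact covariances, a characterization of the ball, and the optimal Berry–Esseen rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the convex hull of $n$ independent random points on the boundary of a smooth convex body $K\subset\mathbb R^d$. We determine the asymptotic covariance matrix of the intrinsic volumes $V_1(K_n),\dots,V_d(K_n)$ and show that it is singular if and only if $K$ is a ball. For every such $K$, balls included, we prove a joint central limit theorem with error $O(n^{-1/2})$, uniformly over convex sets. We show that this rate cannot be improved in any dimension. We also prove a law of the iterated logarithm.

## 1. Introduction

Let $d\ge2$ and $m=d-1$. Let $K\subset\mathbb R^d$ be a convex body with $C^2$ boundary and positive principal curvatures $\kappa_1,\dots,\kappa_m$. Write $\kappa=\kappa_1\cdots\kappa_m$, and $\kappa_J=\prod_{j\in J}\kappa_j$ for $J\subset\{1,\dots,m\}$. Let $\mu$ be a probability measure on $\partial K$ with a continuous positive density $\rho$ with respect to surface measure $\mathcal H^m$.

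Let $X_1,X_2,\dots$ be independent with law $\mu$. Put $\mathcal X_n=\{X_1,\dots,X_n\}$ and $K_n=[\mathcal X_n]$, where $[\,\cdot\,]$ denotes the convex hull. Let $\mathbf V=(V_1,\dots,V_d)$ be the vector of intrinsic volumes. For a random variable $Y$, let $\delta(Y)$ be the Kolmogorov distance between $(Y-\mathbb EY)/\sqrt{\operatorname{Var}Y}$ and the standard normal law.

### Previous results

Reitzner [11] found the asymptotics of $\mathbb EV_\ell(K_n)$. For the volume, Reitzner [12] and Richardson, Vu and Wu [14] found the order of the variance, and Thäle [17] proved a central limit theorem. For uniform $\mu$ and all $\ell$, Turchi and Wespi [18] proved a strong law of large numbers and the estimates
$$
\operatorname{Var}V_\ell(K_n)=\Theta\big(n^{-\frac{d+3}{d-1}}\big),\qquad
\delta(V_\ell(K_n))=O\big(n^{-1/2}(\log n)^{3+\frac6{d-1}}\big).
$$
To my knowledge these are still the best results for the intrinsic volumes of $K_n$ in general dimension. Besau, Rosen and Thäle [2] extended the central limit theorem to weighted volumes. Reitzner and Sonnleitner [13] obtained the rate $n^{-1/2}$ for the *face numbers* of $K_n$ when $d\ge4$. There, optimality follows from integrality.

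More is known for points in the *interior* of $K$. Variance asymptotics are given in [4, 5], and Berry–Esseen bounds without logarithms in [9]. For the interior Poisson model, Grygierek [7] proved a multivariate approximation with smooth test functions and left open the convergence and rank of the covariance matrix. Schulte and Trapp [16] proved nondegeneracy for the pair formed by volume and surface area in a ball.

### New results

**Theorem 1 (covariances).** *The limit $\Sigma=\lim_{n\to\infty} n^{\frac{d+3}{d-1}}\operatorname{Cov}\mathbf V(K_n)$ exists. It is given by*
$$
\Sigma_{\ell\ell'}=\sum_{|J|=d-\ell,\ |J'|=d-\ell'}\alpha_{J,J'}\int_{\partial K}\kappa_J\kappa_{J'}\,\kappa^{2/m}\rho^{-1-4/m}\,d\mathcal H^m-b_\ell b_{\ell'},
$$
$$
b_\ell=\beta_\ell\sum_{|J|=d-\ell}\int_{\partial K}\kappa_J\,\kappa^{1/m}\rho^{-2/m}\,d\mathcal H^m .
$$
*The constants are defined in (4.3). The constant $\alpha_{J,J'}$ depends only on $d,|J|,|J'|,|J\cap J'|$, and $\beta_\ell$ only on $d,\ell$.*

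**Theorem 2 (rank).** *If $K$ is not a ball, then $\Sigma$ is positive definite. If $K$ is a ball, then $\Sigma$ has rank $d-1$, and its kernel is spanned by the coefficient vector of*
$$
V_*=2d\,\frac{V_1}{V_1(K)}-(d-1)\frac{V_2}{V_2(K)}.
$$
*In that case $n^{\frac{d+7}{d-1}}\operatorname{Var}V_*(K_n)$ has a finite positive limit. In all cases $\Sigma_{\ell\ell}>0$ for every $\ell$.*

**Theorem 3 (Berry–Esseen bound).** *Let $G_n$ be a Gaussian vector with the mean and covariance of $\mathbf V(K_n)$. There are $C,n_0$, depending only on $K$ and $\rho$, such that for $n\ge n_0$ this covariance is nonsingular and*
$$
\sup_{D\subset\mathbb R^d\ \mathrm{convex,\ Borel}}\big|\mathbb P(\mathbf V(K_n)\in D)-\mathbb P(G_n\in D)\big|\le Cn^{-1/2}.
$$
*In particular, $\delta\big(\sum_\ell a_\ell V_\ell(K_n)\big)\le Cn^{-1/2}$ for all $a\in\mathbb R^d\setminus\{0\}$.*

By Hadwiger's theorem, the last bound covers all nonconstant continuous motion invariant valuations, with one constant.

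**Theorem 4 (optimality).** *In every dimension $d\ge2$, if $K$ is a ball and $\mu$ is uniform, there is $c>0$ with $\delta(V_1(K_n))\ge cn^{-1/2}$ for all large $n$.*

Thus the rate in Theorem 3 is best possible as a general statement. We do not claim a lower bound for each individual $K$, $\rho$ and $\ell$.

**Theorem 5 (iterated logarithm).** *Let $V=\sum_\ell a_\ell V_\ell$ with $a\ne0$. Almost surely,*
$$
\limsup_{n\to\infty}\frac{V(K_n)-\mathbb EV(K_n)}{\sqrt{2\operatorname{Var}V(K_n)\,\log\log n}}=1,
$$
*and the corresponding lower limit is $-1$.*

The proofs use add-one costs and martingale differences in the spirit of Penrose and Yukich [10], parabolic scaling as in [4, 5], and the normal approximation theorem of Kasprzak and Peccati [8]. The main new ingredient is an explicit formula for the scaling limit of the add-one cost of $V_\ell$. On suitable configurations of $d$ points it reduces to an elementary symmetric polynomial, and this determines the rank of $\Sigma$.

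**Conventions.** Constants $c,C>0$ may depend on $K,\rho$ and may change from line to line. The integer $n$ is large, and $B(x,r)$ is a closed ball. If $K$ is a ball, we assume without loss of generality that it is the centred unit ball. Put $\mathcal I=\{1,\dots,d,*\}$ if $K$ is the ball, and $\mathcal I=\{1,\dots,d\}$ otherwise. Put
$$\theta_1=\dots=\theta_d=m+2,\qquad\theta_*=m+4.$$

## 2. Locality

Let $\nu(x)$ be the outer unit normal at $x\in\partial K$. Smoothness and Blaschke's rolling theorem [15] give the standard estimates
$$
c|x-y|^2\le\langle\nu(x),x-y\rangle\le C|x-y|^2,\quad
|\nu(x)-\nu(y)|\le C|x-y|,\quad
cr^m\le\mu(B(x,r))\le Cr^m \tag{2.1}
$$
for $x,y\in\partial K$ and $0<r\le\operatorname{diam}K$.

For $1\le\ell\le d$ and $k=d-\ell$, Crofton's formula [15] says that $V_\ell(P)=\Lambda_k\{E:E\cap P\ne\emptyset\}$ for compact convex $P$. Here $\Lambda_k$ is the suitably normalized invariant measure on $k$-flats. If we write $E=F^\perp+e$ with $F\in G(d,\ell)$ and $e\in F$, then $\Lambda_k$ is a multiple of $de\,dF$.

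### An identity for the ball

Let $K$ be the unit ball, $\sigma$ the uniform probability measure on $S^m$, and $h$ the support function of $P$. Then
$$
\frac{V_1(P)}{V_1(K)}=\int h\,d\sigma,\qquad
\frac{V_2(P)}{V_2(K)}=\int\Big(h^2-\frac1m|\nabla_{S^m}h|^2\Big)d\sigma .
$$
For smooth $P$, the second formula is the classical expression $\int h(h+\Delta_{S^m} h/m)\,d\sigma$ [15], integrated by parts. It extends to all $P$ by approximation.

Suppose $P=[\mathcal X]$ with $\mathcal X\subset S^m$ finite. For almost every $u$, the point $h(u)u+\nabla_{S^m}h(u)$ is a vertex, so $h^2+|\nabla_{S^m}h|^2=1$. Also $1-h(u)=\frac12\operatorname{dist}(u,\mathcal X)^2$. Hence
$$
V_*([\mathcal X])=d+1-d\int(1-h)^2d\sigma=d+1-\frac d4\int\operatorname{dist}(u,\mathcal X)^4\,\sigma(du). \tag{2.2}
$$

### Add-one costs

Let $\mathcal X\subset\partial K$ be finite and nonempty, and let $x\in\partial K$. Put
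$$D_xV_\ell(\mathcal X)=V_\ell([\mathcal X\cup\{x\}])-V_\ell([\mathcal X]).$$
Call a closed halfspace *empty* if it misses $\mathcal X$. With $\sup\emptyset=0$, define
$$
R(x,\mathcal X)=\sup\{|y-x|:\ y\in\partial K,\text{ some empty halfspace contains }x\text{ and }y\}.
$$
This radius does not increase when points are added to $\mathcal X$. A similar radius, with a tail bound like (c) below, is used in [13]. The projection estimate in (a) follows [1, 18].

**Lemma 1.** *Let $\ell\in\mathcal I$ and $R=R(x,\mathcal X)$.*

(a) *$0\le D_xV_\ell(\mathcal X)\le CR^{\theta_\ell}$.*

(b) *If $\mathcal Y\subset\partial K\setminus B(x,R)$ is finite, then $D_xV_\ell(\mathcal X\cup\mathcal Y)=D_xV_\ell(\mathcal X)$.*

(c) *$\mathbb P(R(x,\mathcal X_n)>r)\le Ce^{-cnr^m}$ for $r\ge0$.*

*Proof.* (a) Let $\ell\ne*$. Suppose $E=F^\perp+e$ meets $[\mathcal X\cup\{x\}]$ but not $[\mathcal X]$. Then $E$ lies in the boundary of an empty halfspace $H$, and necessarily $x\in H$. The inner unit normal $u$ of $H$ lies in $F$ and equals $\nu(z)$ for some $z\in\partial K\cap H$. Hence $|u-\nu(x)|\le CR$. The subspaces $F$ containing such a unit vector have Haar measure at most $CR^{d-\ell}$ [1, Lemma 1].

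Moreover, $E$ meets $K\cap H=[\partial K\cap H]$. By (2.1), this set lies in a cylinder, independent of $H$, with axis $\nu(x)$, radius $R$ and height $CR^2$. The projection of the cylinder to $F$ contains $e$. It has diameter at most $CR$ and width at most $CR^2$ in direction $u$, so its volume is at most $CR^{\ell+1}$. Crofton's formula gives the bound $CR^{d+1}$.

For $\ell=*$, (2.2) gives
$$
D_xV_*(\mathcal X)=\frac d4\int\big(\operatorname{dist}(u,\mathcal X)^4-|u-x|^4\big)_+\,\sigma(du). \tag{2.3}
$$
If $|u-x|\le r<\operatorname{dist}(u,\mathcal X)$, then the cap $S^m\cap B(u,r)$ is cut off by an empty halfspace containing $x$. It therefore lies in $B(x,R)$. So wherever the integrand is positive, $|u-x|\le R$ and $\operatorname{dist}(u,\mathcal X)\le2R$. This proves (a).

(b) By linearity, induction and monotonicity of $R$, we may assume $\ell\neq*$ and $\mathcal Y=\{y\}$. For $E=F^\perp+e$, let
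$$U(\mathcal X)=\{u\in F:\langle u,v-e\rangle<0\text{ for all }v\in\mathcal X\}.$$
This open convex subset of $F$ is nonempty exactly when $E$ misses $[\mathcal X]$. No empty halfspace contains both $x$ and $y$, so
$$U(\mathcal X)=U(\mathcal X\cup\{x\})\cup U(\mathcal X\cup\{y\}).$$
The two sets on the right intersect in $U(\mathcal X\cup\{x,y\})$. If both are nonempty, so is their intersection, since $U(\mathcal X)$ is connected. The indicators of nonemptiness of these four sets therefore satisfy inclusion–exclusion. Integrating over $E$ gives (b).

(c) If $R>r$, some empty halfspace $H=\{v:\langle\nu(z),z-v\rangle\le t\}$ contains $x$ and a point $y\in\partial K$ with $|x-y|>r$. By (2.1),
$$\partial K\cap B(z,c\sqrt t)\subset\partial K\cap H\subset B(z,C\sqrt t).$$
Choose $j\ge0$ with $2^jr<2C\sqrt t\le2^{j+1}r$. Then $z\in B(x,2^jr)$, and $B(z,2c'2^jr)$ contains no sample point, for a constant $c'>0$.

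Fix a deterministic $c'2^jr$-net of $\partial K\cap B(x,2^jr)$ with at most $C$ elements. One of the balls of radius $c'2^jr$ about the net points contains no sample point. The probability in (c) is thus at most $\sum_{j\ge0}C\exp(-cn2^{jm}r^m)$. This suffices when $nr^m\ge1$, and otherwise the claim is trivial. ∎

## 3. The scaling limit of the add-one cost

Fix $x\in\partial K$ and choose coordinates in which $x=0$ and $\nu(x)=(0,\dots,0,-1)$. Near $x$, the boundary is the graph of a function
$$\varphi(y)=\tfrac12\langle Qy,y\rangle+o(|y|^2)$$
on a ball in $\mathbb R^m$. The matrix $Q=Q_x$ has eigenvalues $\kappa_1,\dots,\kappa_m$. Let $\pi_\varepsilon\mathcal X$ be the set of all $y/\varepsilon$ with $(y,\varphi(y))\in\mathcal X$.

Let $\mathbf N_0$ be the space of locally finite sets $\omega\subset\mathbb R^m\setminus\{0\}$ with $0\in\operatorname{int}[\omega]$. We give it the vague topology of counting measures. Put $\hat\omega=\{(y,\frac12\langle Qy,y\rangle):y\in\omega\}$.

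Every $k$-flat containing no vertical line has a unique representation
$$
E(L,z,p,q)=\{(z+v,\,q+\langle p,v\rangle):v\in L\},\qquad L\in G(m,k),\ z\in L^\perp,\ p\in L,\ q\in\mathbb R.
$$
These flats have full $\Lambda_k$-measure. On this set of flats, let $\lambda_k=dq\,dp\,dz\,dL$. Both measures have smooth positive densities in local charts. Both are invariant under isometries of $\mathbb R^m$ and vertical translations, which together act transitively on the flats with given $|p|$. Hence
$$d\Lambda_k=w_k(|p|)\,d\lambda_k$$
with $w_k$ continuous and positive.

**Lemma 2.** *For each $\ell\in\mathcal I$ there is a continuous function $\xi_\ell(Q,\cdot)$ on $\mathbf N_0$, positively homogeneous of degree $\theta_\ell$, with the following property. If $\varepsilon\to0$ along a sequence and $\mathcal X^\varepsilon\subset\partial K$ are finite sets with $\pi_\varepsilon\mathcal X^\varepsilon\to\omega\in\mathbf N_0$, then*
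$$\varepsilon^{-\theta_\ell}D_xV_\ell(\mathcal X^\varepsilon)\to\xi_\ell(Q,\omega).$$
*Moreover $\xi_\ell(Q,\omega)=\xi_\ell(Q,\omega\cap B(0,M))$ for all large $M$, and $\xi_*>0$. For finite $\omega$, $\ell\ne*$ and $k=d-\ell$,*
$$
\xi_\ell(Q,\omega)=w_k(0)\,\lambda_k\{E:\ E\cap[\hat\omega\cup\{0\}]\ne\emptyset,\ E\cap[\hat\omega]=\emptyset\}. \tag{3.1}
$$

*Proof.* In this proof constants may depend on $\omega$, and $\varepsilon$ is small. There are finitely many points $x_i=(\varepsilon y_i,\varphi(\varepsilon y_i))$ of $\mathcal X^\varepsilon$ such that $|y_i|\le C$ and the convex hull of the $y_i$ contains $B(0,c)$.

Let $H$ be a closed halfspace that contains $0$ but none of the $x_i$, and let $u=(u',u_d)$ be its inner unit normal. Then $\langle u,x_i\rangle<0$ for all $i$. For a suitable $i$, this gives
$$c\varepsilon|u'|\le\varepsilon\langle u',y_i\rangle<-u_d\,\varphi(\varepsilon y_i).$$
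Hence $u_d<0$ and $|u'|\le C\varepsilon|u_d|$. For $v\in\partial K\cap H$, (2.1) now gives
$$-C\varepsilon^2\le\langle u,x_i\rangle<\langle u,v\rangle\le C\varepsilon|v|-c|v|^2,$$
so $|v|\le C\varepsilon$. Thus $R(x,\{x_i\}_i)\le C\varepsilon$.

Fix a large $M$ such that no point of $\omega$ has norm $M$. By Lemma 1(b), we may discard all points of $\mathcal X^\varepsilon$ except those mapped into $B(0,M)$ by $\pi_\varepsilon$. We may therefore assume that $\omega$ is finite and that the rescaled points converge to its points one by one.

For $\ell=*$, (2.3) and dominated convergence show that the limit is a positive multiple of $\int_{\mathbb R^m}(\operatorname{dist}(v,\omega)^4-|v|^4)_+\,dv>0$.

Let $\ell\neq*$. The map $(y,t)\mapsto(\varepsilon y,\varepsilon^2t)$ sends $E(L,z,p,q)$ to $E(L,\varepsilon z,\varepsilon p,\varepsilon^2q)$, so it multiplies $\lambda_k$ by $\varepsilon^{m+2}$. Let $P_\varepsilon$ and $P_\varepsilon^+$ be the preimages of $[\mathcal X^\varepsilon]$ and $[\mathcal X^\varepsilon\cup\{0\}]$. They converge to $[\hat\omega]$ and $[\hat\omega\cup\{0\}]$, and
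$$
\varepsilon^{-m-2}D_xV_\ell(\mathcal X^\varepsilon)=\int w_k(\varepsilon|p|)\big(\mathbf 1\{E\cap P_\varepsilon^+\ne\emptyset\}-\mathbf 1\{E\cap P_\varepsilon\ne\emptyset\}\big)\lambda_k(dE).
$$
By the bound on $u'$, the integrand vanishes unless $|p|\le C$. On such a set, $\lambda_k$ is bounded by a multiple of $\Lambda_k$.

If $P_\varepsilon\to P$, the flats meeting exactly one of $P_\varepsilon$ and $P$ have $\Lambda_k$-measure at most
$$2V_\ell([P_\varepsilon\cup P])-V_\ell(P_\varepsilon)-V_\ell(P)\to0.$$
So we may pass to the limit on $\{|p|\le C\}$ for every large $C$. This gives (3.1).

Every $\omega\in\mathbf N_0$ admits approximating sets $\mathcal X^\varepsilon$, and the limit does not depend on their choice. Continuity follows by a diagonal argument. Homogeneity follows by replacing $\varepsilon$ with a constant multiple. ∎

Call $\omega\in\mathbf N_0$ *generic* if any $m+1$ points of $\omega\cup\{0\}$ are affinely independent, and so are any $m+2$ points of $\hat\omega$. For $\tau\ge0$ and $I\subset\omega$, let
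$$
S_{\tau,I}=\{b\in\mathbb R^m:\ \tau+\langle b,y\rangle\le\tfrac12\langle Qy,y\rangle\text{ for all }y\in\omega,\text{ with equality for }y\in I\}.
$$
Below, $\operatorname{vol}_0$ is counting measure.

**Lemma 3.** *For generic $\omega$ and $1\le\ell\le d$,*
$$
\xi_\ell(Q,\omega)=c_\ell\sum_{I\subset\omega,\ |I|=\ell-1}\operatorname{vol}_{\ell-1}([I\cup\{0\}])\int_0^\infty\operatorname{vol}_{d-\ell}(S_{\tau,I})\,d\tau, \tag{3.2}
$$
*where $c_\ell>0$ depends only on $d$ and $\ell$.*

*Proof.* Finitely many of the constraints confine $(\tau,b)$ to a bounded set. On that set, the constraints from distant points hold strictly. So we may assume that $\omega$ is finite.

Let $(0,h)$ be the lowest point of $[\hat\omega]$ on the vertical axis. Then $S_{\tau,I}=\emptyset$ for $\tau>h$. For $0\le\tau\le h$, let $P_\tau=[\hat\omega\cup\{(0,\tau)\}]$. Let $f_\tau$ be the convex function on $[\omega]$ whose graph is the lower boundary of $P_\tau$. The upper boundary of $P_\tau$ does not depend on $\tau$.

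Put $k=d-\ell$, and fix $L,z,p$ such that $z+L$ meets $[\omega]$. The values of $q$ for which $E(L,z,p,q)$ meets $P_\tau$ form an interval. Its upper endpoint is independent of $\tau$, and its lower endpoint is
$$g(\tau)=\min\{f_\tau(y)-\langle p,y\rangle:y\in[\omega]\cap(z+L)\}.$$
By (3.1),
$$\xi_\ell(Q,\omega)=w_k(0)\iiint(g(h)-g(0))\,dp\,dz\,dL. \tag{3.3}$$

Write the points of $P_\tau$ as convex combinations of $\hat\omega$ and $(0,\tau)$. This expresses $g$ as a minimum of affine functions of $\tau$, whose slopes are the weights given to $(0,\tau)$. Thus $g$ is concave and Lipschitz. Wherever $g'$ exists, it equals this weight in any minimizing combination.

By genericity, $P_\tau$ is simplicial for all but finitely many $\tau$. Its lower faces then project to a triangulation of $[\omega]$. Let $\psi_\tau$ be affine on each simplex of the triangulation, equal to $1$ at the origin and to $0$ at all other vertices. Then $g'(\tau)=\psi_\tau(y^*)$ for almost all $\tau$, where $y^*$ is a minimizer.

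Fix $\tau$ for which $P_\tau$ is simplicial. For almost all $(L,z,p)$, three properties hold:

- projection to $L^\perp$ is injective on each $(\ell-1)$-simplex;
- $z+L$ misses all simplices of dimension less than $\ell-1=m-k$;
- $y^*$ is unique, since a finite Legendre transform is differentiable almost everywhere.

A unique minimizer cannot be relatively interior to a simplex of dimension greater than $m-k$. Indeed, the objective would then be affine on a segment in $z+L$ with midpoint $y^*$. So $\psi_\tau(y^*)\neq0$ only if $y^*$ is relatively interior to a simplex $[I\cup\{0\}]$ with $|I|=\ell-1$.

Such a simplex belongs to the triangulation exactly when $S_{\tau,I}\ne\emptyset$. At its relative interior points, the subdifferential of $f_\tau$ is $S_{\tau,I}$. Such a point, if it lies in $z+L$, is therefore a minimizer exactly when $p$ lies in the projection $S_{\tau,I}|L$. The mean of $\psi_\tau$ on the simplex is $1/\ell$. Consequently
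$$
\iint\psi_\tau(y^*)\,dp\,dz=\frac1\ell\sum_I\operatorname{vol}_{\ell-1}\big([I\cup\{0\}]\,|\,L^\perp\big)\operatorname{vol}_k(S_{\tau,I}\,|\,L).
$$
The set $S_{\tau,I}$ lies in a translate of $I^\perp$. By rotation invariance, the average over $L$ of each summand is a positive constant, depending only on $d,\ell$, times the product of the two unprojected volumes. Fubini's theorem in (3.3) completes the proof. ∎

**Lemma 4.** *Suppose $a\in\mathbb R^d\setminus\{0\}$ and $\sum_{\ell=1}^da_\ell\xi_\ell(Q,\cdot)=0$ on $\mathbf N_0$. Then $a_\ell=0$ for $\ell\ge3$, $a_1\neq0$, and $Q=-\gamma_d(a_2/a_1)\,\mathrm{Id}$, where $\gamma_d>0$ depends only on $d$.*

*Proof.* Let $u_0,\dots,u_m$ be the outer unit facet normals of a regular simplex in $\mathbb R^m$. The unit vector $u_0$ can be chosen arbitrarily. Put $q_i=\langle Qu_i,u_i\rangle$. For $s_0,\dots,s_m>0$ with $\sum q_is_i=1$, take the generic configuration $\omega=\{2s_iu_i\}_{i=0}^m$. Then
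$$S_{\tau,\emptyset}=\{b:\langle b,u_i\rangle\le q_is_i-\tau/(2s_i),\ 0\le i\le m\}.$$
Put $1/h=\sum_i1/(2s_i)$. For $\tau<h$ this set is a regular simplex. Since $\sum u_i=0$, its altitude is the sum of the right-hand sides, namely $1-\tau/h$. The sets $S_{\tau,I}$ are its faces. Hence (3.2) becomes
$$\xi_\ell(Q,\omega)=c_\ell'\,h\,e_{\ell-1}(s_0,\dots,s_m),$$
where $e_j$ is the $j$th elementary symmetric polynomial and $c'_\ell>0$ depends only on $d,\ell$.

The nonzero polynomial $\Pi=\sum_\ell a_\ell c'_\ell e_{\ell-1}$ therefore vanishes on a relatively open part of the hyperplane $\sum q_is_i=1$. So it is divisible by $1-\sum q_is_i$. This factor has degree one in every variable, while $\Pi$ has degree at most one in every variable. The quotient must be a nonzero constant.

Comparing coefficients gives $a_\ell=0$ for $\ell\ge3$, $a_1\ne0$, and $q_0=-a_2c_2'/(a_1c_1')$. Since $u_0$ was arbitrary, the lemma follows. ∎

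## 4. Proofs of Theorems 1 and 2

From now on, $\varepsilon=n^{-1/m}$ and $F_n(\mathcal X)=(\varepsilon^{-\theta_\ell}V_\ell([\mathcal X]))_{\ell\in\mathcal I}$.

Let $\eta_x$ be a Poisson process on $\mathbb R^m$ of intensity $\rho(x)$. Almost surely it is a generic element of $\mathbf N_0$. Give its points independent uniform marks in $[0,1]$, and let $\mathcal F_t$ be generated by the marked points with marks at most $t$. For $a\in\mathbb R^{\mathcal I}$ put
$$\zeta_x=\sum_{\ell\in\mathcal I}a_\ell\xi_\ell(Q_x,\eta_x),\qquad \bar\zeta=\int\mathbb E\zeta_x\,\mu(dx).$$

**Lemma 5.** *The limit $\Gamma=\lim n^{-1}\operatorname{Cov}F_n(\mathcal X_n)$ exists and is finite, and*
$$
a^{\mathsf T}\Gamma a=\int_0^1\!\!\int_{\partial K}\mathbb E\big(\mathbb E[\zeta_x\mid\mathcal F_t]-\bar\zeta\big)^2\,\mu(dx)\,dt. \tag{4.1}
$$

*Proof.* Let $G=\langle a,F_n\rangle$. The $j$th Doob martingale difference of $G(\mathcal X_n)$ is $M_j=g(X_j)-\int g\,d\mu$, where
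$$g(x)=\mathbb E[D_xG(\mathcal X_n\setminus\{X_j\})\mid X_1,\dots,X_{j-1}].$$
Let $\mathcal Y,\mathcal Y'$ be samples of size $n-1$ that share $j-1$ points and are otherwise independent. Then
$$
\mathbb EM_j^2=\int\mathbb E[D_xG(\mathcal Y)D_xG(\mathcal Y')]\,\mu(dx)-\iint\mathbb E[D_xG(\mathcal Y)D_{x'}G(\mathcal Y')]\,\mu(dx)\mu(dx').
$$
By Lemma 1(a),(c), each moment of $D_xG(\mathcal Y)$ is bounded uniformly in $x$ and $n$.

Let $j=\lceil tn\rceil$ with $0<t<1$. Apply $\pi_\varepsilon$ at $x$ to the shared part and to the two unshared parts of the samples. By the Poisson limit theorem, these converge jointly in law to independent Poisson processes of intensities $t\rho(x)$, $(1-t)\rho(x)$ and $(1-t)\rho(x)$. At two distinct points $x,x'$, the convergence is joint and the limits are independent.

Lemma 2, Skorokhod's representation and uniform integrability show that the two integrands converge to $\mathbb E\big[(\mathbb E[\zeta_x\mid\mathcal F_t])^2\big]$ and $\mathbb E\zeta_x\,\mathbb E\zeta_{x'}$, respectively. Finally,
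$$n^{-1}\operatorname{Var}G(\mathcal X_n)=\int_0^1\mathbb EM_{\lceil tn\rceil}^2\,dt.$$
Dominated convergence gives (4.1), and polarization gives convergence of the matrix. ∎

**Proof of Theorem 1.** Since $n\varepsilon^{2m+4}=n^{-(d+3)/(d-1)}$, the limit $\Sigma$ exists and equals $(\Gamma_{\ell\ell'})_{1\le\ell,\ell'\le d}$.

Use principal directions as coordinates, so that $Q=\operatorname{diag}(\kappa_i)$. Replace $(\mathrm{Id},\omega)$ by $(Q,Q^{-1/2}\omega)$ in (3.2). This applies $Q^{-1/2}$ to $[I\cup\{0\}]$ and $Q^{1/2}$ to $S_{\tau,I}$. The term indexed by $I$ is thus multiplied by
$$
\sqrt{\det(Q^{-1}|_{\operatorname{span}I})\det(Q|_{I^\perp})}
=\kappa^{-1/2}\det(Q|_{I^\perp})
=\kappa^{-1/2}\sum_{|J|=d-\ell}\kappa_J\,p_J(I^\perp)^2 .
$$
Here the bars denote restrictions of quadratic forms, and the $p_J$ are Plücker coordinates normalized by $\sum_J p_J^2=1$. The two equalities are Jacobi's complementary minor identity and the Cauchy–Binet formula.

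Let $\xi_J(\omega)$ be the right side of (3.2) for $Q=\mathrm{Id}$, with the factor $p_J(I^\perp)^2$ inserted in each term. Then $0\le\xi_J\le\xi_\ell(\mathrm{Id},\cdot)$, and $\xi_J$ is homogeneous of degree $m+2$. We can realize $\eta_x$ as $(\kappa^{1/2}/\rho)^{1/m}Q^{-1/2}\eta$, where $\eta$ is a marked Poisson process of intensity one. This gives
$$
\xi_\ell(Q_x,\eta_x)=\kappa^{1/m}\rho^{-1-2/m}\sum_{|J|=d-\ell}\kappa_J\,\xi_J(\eta). \tag{4.2}
$$
In particular, $\xi_J(\eta)$ has finite moments, by Lemmas 1 and 2 and Fatou's lemma. Substituting (4.2) in (4.1) proves the theorem with
$$
\alpha_{J,J'}=\int_0^1\mathbb E\big[\mathbb E[\xi_J(\eta)\mid\mathcal F_t]\;\mathbb E[\xi_{J'}(\eta)\mid\mathcal F_t]\big]dt,\qquad
\beta_\ell=\mathbb E\xi_J(\eta)\quad(|J|=d-\ell). \tag{4.3}
$$
The stated dependence on $J,J'$ follows from invariance under permutations of the coordinates. ∎

**Proof of Theorem 2.** Suppose $a\ne0$ and $a^{\mathsf T}\Gamma a=0$. By (4.1) and martingale convergence as $t\uparrow1$, we have $\zeta_x=\bar\zeta$ almost surely, for almost every $x$.

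Every nonempty open subset of $\mathbf N_0$ has positive Poisson probability. By continuity, $\sum_{\ell\in\mathcal I} a_\ell\xi_\ell(Q_x,\cdot)$ is therefore constant on $\mathbf N_0$. Its homogeneous parts of degrees $m+2$ and $m+4$ must both vanish. Since $\xi_*>0$, we get $a_*=0$ when this coordinate is present.

Lemma 4 now gives $a_\ell=0$ for $\ell\ge3$, and $Q_x=\kappa_0\mathrm{Id}$ with $\kappa_0=-\gamma_da_2/a_1$. This holds for almost every $x$, hence for every $x$. So $\nu(x)-\kappa_0x$ has zero differential on the connected manifold $\partial K$. Thus $K$ is a ball of radius $1/\kappa_0$, and $a$ is determined up to a scalar factor.

Conversely, let $K$ be the ball. By Lemma 5,
$$\operatorname{Var}V_*(K_n)=(\Gamma_{**}+o(1))\,n\varepsilon^{2m+8}=(\Gamma_{**}+o(1))\,n^{-\frac{d+7}{d-1}}.$$
Hence the coefficient vector of $V_*$ lies in $\ker\Sigma$. By the first part it spans $\ker\Sigma$, and with a zero $*$-coordinate appended it spans $\ker\Gamma$. It has two nonzero entries, so all diagonal entries of $\Gamma$ are positive. ∎

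## 5. Proof of Theorem 3

### Tools

Let $X=(X_1,\dots,X_n)$, and let $X',\tilde X$ be independent copies. For $A\subset\{1,\dots,n\}$, let $X^A$ be obtained by replacing $X_i$ with $X_i'$ for $i\in A$. For $j\notin A$, put $\Delta_jf(X^A)=f(X^A)-f(X^{A\cup\{j\}})$. For a function $g$ of $(X,X')$, let $\tilde\Delta_ig$ be $g$ minus its value with $X_i$ replaced by $\tilde X_i$.

For proper subsets $A$, put $k_A=\big[\binom n{|A|}(n-|A|)\big]^{-1}$. Then $\sum_{A\not\ni j}k_A=1$ for each $j$. Chatterjee's identity [6, Lemma 2.3] states that, for square integrable real $f,g$,
$$
\operatorname{Cov}(g(X),f(X))=\frac12\sum_Ak_A\sum_{j\notin A}\mathbb E[\Delta_jg(X)\,\Delta_jf(X^A)]. \tag{5.1}
$$
The moment version of the Efron–Stein inequality [3, Theorem 2] gives, for real $g$ and $p\ge1$,
$$
\|g(X)-\mathbb Eg(X)\|_{2p}\le C_p\Big\|\sum_j(\Delta_jg(X))^2\Big\|_p^{1/2}. \tag{5.2}
$$

Now let $W=f(X)$ be bounded, centred and $\mathbb R^r$-valued, with identity covariance. Put
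$$T=\frac12\sum_Ak_A\sum_{j\notin A}\Delta_jf(X)\,\Delta_jf(X^A)^{\mathsf T},$$
so that $\mathbb ET=\mathrm{Id}$ by (5.1). Let $M_{ijA}$ be the largest of the norms of
$$\Delta_jf(X),\quad\Delta_jf(X^A),\quad\tilde\Delta_i\Delta_jf(X),\quad\tilde\Delta_i\Delta_jf(X^A).$$
Let $\chi_{ijA}$ indicate that at least one of the last two vectors is nonzero, and put
$$\Theta_p=\sum_i\mathbb E\Big(\sum_Ak_A\sum_{j\notin A}\chi_{ijA}M_{ijA}^p\Big)^2.$$
By Kasprzak and Peccati [8, Theorem 2.2], the distance over convex sets between $W$ and a standard Gaussian vector is at most
$$
C_r\max\Big\{\big(\mathbb E\|\mathbb E[T\mid X]-\mathrm{Id}\|_{HS}^2\big)^{1/2},\ \sum_j\mathbb E|\Delta_jf(X)|^3,\ \Big(\sum_j\mathbb E|\Delta_jf(X)|^4\Big)^{1/2},\ \Theta_{5/2}^{1/3},\ \Theta_3^{1/4}\Big\}. \tag{5.3}
$$
This is a weakened form of their bound. Each of the four terms in their $\gamma_3^3$ is at most a constant times $\Theta_{5/2}$, and each term in their $\gamma_4^4$ is at most a constant times $\Theta_3$.

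The Efron–Stein and Jensen inequalities also give
$$
\mathbb E\|\mathbb E[T\mid X]-\mathrm{Id}\|_{HS}^2\le\frac12\sum_i\mathbb E\|\tilde\Delta_iT\|_{HS}^2\le C\Theta_2. \tag{5.4}
$$

### A moment estimate

Let $\mathcal T_j=\{X_j,X_j',\tilde X_j\}$. A *recombination* is a vector $Y$ whose $j$th entry is a deterministically chosen one of $X_j,X'_j,\tilde X_j$. Define
$$
R_{ij}(Y)=\max_{x\in\mathcal T_j}R\big(x,\{Y_l:l\le n/2,\ l\ne i,j\}\big),
$$
$$
B_{ij}(Y)=(1+R_{ij}(Y)/\varepsilon)^{m+4},\qquad I_{ij}(Y)=\mathbf 1\{\operatorname{dist}(\mathcal T_i,\mathcal T_j)\le R_{ij}(Y)\}.
$$
Note that $I_{jj}=1$. By Lemma 1(c), each moment of $B_{ij}(Y)$ is uniformly bounded.

**Lemma 6.** *Fix an integer $p\ge1$ and a real $q\ge0$. For every $i$ and all recombinations $Y^j,Z^j$, $1\le j\le n$,*
$$\Big\|\sum_jI_{ij}(Y^j)\,B_{ij}(X)^qB_{ij}(Z^j)^q\Big\|_p\le C_{p,q}.$$

*Proof.* Expand the $p$th power and consider the term with indices $j_1,\dots,j_p$. Let $J=\{j_1,\dots,j_p\}\setminus\{i\}$. Delete all points with indices in $J\cup\{i\}$ from the samples that define the radii. This can only increase the term, and at least $n/3$ points remain in each sample.

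Condition on $\mathcal T_l$ for $l\in J\cup\{i\}$. By Hölder's inequality and Lemma 1(c), the conditional expectation is at most
$$C\prod_{j\in J}\exp\big(-cn\operatorname{dist}(\mathcal T_i,\mathcal T_j)^m\big).$$
By (2.1), $\int e^{-cn|x-y|^m}\mu(dy)\le C/n$. Conditioning on $\mathcal T_i$ shows that the term has expectation at most $Cn^{-|J|}$. For each $s\le p$ there are $O(n^s)$ tuples with $|J|=s$, and the lemma follows. ∎

### Conclusion

If $K$ is not a ball, put $F_n^\circ=F_n$. If $K$ is the ball, let $F_n^\circ$ be $F_n$ with the coordinate $\ell=2$ deleted. In both cases $F^\circ_n(\mathcal X_n)$ is an invertible linear image of $\mathbf V(K_n)$. By our description of $\ker\Gamma$, the matrix $\Gamma_n=n^{-1}\operatorname{Cov}F_n^\circ(\mathcal X_n)$ has a positive definite limit. Put
$$f(X)=n^{-1/2}\Gamma_n^{-1/2}\big(F_n^\circ(\mathcal X_n)-\mathbb EF_n^\circ(\mathcal X_n)\big).$$

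Each $\Delta_jf$ is a difference of two add-one costs at points of $\mathcal T_j$. If $I_{ij}(Y)=0$, then by Lemma 1(b) the $i$th point of $Y$ does not affect these costs, whichever element of $\mathcal T_i$ it is. Together with Lemma 1(a), this gives
$$
M_{ijA}\le Cn^{-1/2}B_{ij}(X)B_{ij}(X^A),\qquad\chi_{ijA}\le I_{ij}(X)+I_{ij}(X^A).
$$
Any sum $\sum_Ak_A\sum_{j\notin A}U_{j,A}$ is a convex combination of sums $\sum_jU_{j,A_j}$ with $j\notin A_j$. Minkowski's inequality and Lemma 6 therefore give $\Theta_p\le C_pn^{1-p}$. Also $\mathbb E|\Delta_jf(X)|^p\le C_pn^{-p/2}$.

With (5.4), every entry of (5.3) is $O(n^{-1/2})$. The distance over convex sets is invariant under invertible affine maps, which proves the first claim. The second follows by taking halfspaces. ∎

## 6. Proof of Theorem 4

Let $K$ be the unit ball and $\mu=\sigma$. We show that the mean width deficit has skewness at least $cn^{-1/2}$. We then convert this into a lower bound on the Kolmogorov distance. Sums marked "cyc" run over the cyclic permutations of $(1,2,3)$.

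**Lemma 7.** *If $0\le t\le\min(a_1,a_2,a_3)$, then*
$$
\Psi:=e^{a_1+a_2+a_3-t}-\sum_{\rm cyc}(1+a_2+a_3-t)e^{a_1}+2(1+a_1+a_2+a_3-t)+\sum_{\rm cyc}a_1a_2\ \ge\ \frac{t^2}{80}.
$$

*Proof.* Write $a_i=t+x_i$ and $s=x_1+x_2+x_3$, and expand in powers of the $x_i\ge0$. For $i+j+k\ge3$, the coefficient of $x_1^ix_2^jx_3^k/(i!j!k!)$ is $e^{2t}$, $e^{2t}-e^t$ or $e^{2t}-(1+t)e^t$. All three are nonnegative. The parts of degree two, one and zero satisfy
$$
\tfrac12e^t(e^t-1-t)\sum_i x_i^2+(e^t-1)^2\sum_{i<j}x_ix_j\ge \tfrac14t^2s^2,
$$
$$
s\big(e^{2t}-(3+t)e^t+2+2t\big)\ge st^2\big(\tfrac t3-\tfrac12\big),
$$
$$
e^{2t}-3(1+t)e^t+2+4t+3t^2\ge t^2\big(\tfrac12-\tfrac23t+\tfrac1{24}t^2+\tfrac7{60}t^3+\tfrac{43}{720}t^4\big).
$$
In the last two lines, the omitted Taylor coefficients are positive. Since $s^2/4+s(t/3-1/2)\ge-(t/3-1/2)^2$, we obtain
$$720\,\Psi\ge t^2(180-240t-50t^2+84t^3+43t^4).$$
For $t\ge0$ we have $t^3\ge2t^2-t$ and $t^4\ge3t^2-2t$. So the bracket is at least $180-410t+247t^2>9$. ∎

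### The third moment

Let $Z=1-V_1(K_n)/V_1(K)$. For a cap $A=A(u,s)=\{x\in S^m:\langle x,u\rangle\ge1-s\}$, let $N_A$ be the number of sample points in $A$. Then
$$Z=\int_{S^m}\int_0^2\mathbf 1\{N_{A(u,s)}=0\}\,ds\,\mu(du).$$
Let $\Lambda$ be the measure $ds\,\mu(du)$ restricted to caps with $\mu(A)\le(\log n)^2/n$, and let $Z'=\int\mathbf 1\{N_A=0\}\,\Lambda(dA)$. Then $0\le Z'\le Z\le2$ and $\mathbb E(Z-Z')\le2e^{-(\log n)^2}$. So the third central moments of $Z$ and $Z'$ differ by $O(e^{-(\log n)^2})$. Below, $\tilde O$ denotes a uniform bound up to a fixed power of $\log n$.

Put $\phi_A=(\mu(A)-\mathbf 1_A)/(1-\mu(A))$, which has $\mu$-mean zero, and put
$$
\begin{aligned}
G_A&=\mathbf 1\{N_A=0\}-(1-\mu(A))^n+(1-\mu(A))^{n-1}(N_A-n\mu(A))\\
&=(1-\mu(A))^n\sum_{S\subset\{1,\dots,n\},\,|S|\ge2}\ \prod_{i\in S}\phi_A(X_i).
\end{aligned}
$$
By rotation invariance, $N_A-n\mu(A)$ integrates to zero over $u$. Hence $Z'-\mathbb EZ'=\int G_A\,\Lambda(dA)$.

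For three caps $A_1,A_2,A_3$, define
$$
a_1=n\mu(A_2\cap A_3),\quad t=n\mu(A_1\cap A_2\cap A_3),\quad
\tilde a_1=n\!\int\phi_{A_2}\phi_{A_3}d\mu,\quad \tilde t=n\!\int\phi_{A_1}\phi_{A_2}\phi_{A_3}d\mu,
$$
and define $a_2,a_3,\tilde a_2,\tilde a_3$ cyclically. Put $w=\prod_i(1-\mu(A_i))^n$. We have $\tilde a_i=a_i+\tilde O(n^{-1})$ and $\tilde t=-t+\tilde O(n^{-1})$.

Multiply the three expansions. A term has mean zero unless each sample index in it occurs at least twice. With $(n)_r$ the falling factorial, this gives
$$
\mathbb E[G_{A_1}G_{A_2}G_{A_3}]=w\sum\frac{(n)_{i+j+k+l}}{n^{i+j+k+l}}\frac{\tilde a_1^i\,\tilde a_2^j\,\tilde a_3^k\,\tilde t^{\,l}}{i!\,j!\,k!\,l!}, \tag{6.1}
$$
where the sum runs over $i,j,k,l\ge0$ with $l+\min(i+j,j+k,k+i)\ge2$.

The total mass of $\Lambda$ is $\tilde O(\varepsilon^2)$. The caps meeting a given one have mass $\tilde O(\varepsilon^2/n)$. We distinguish three cases.

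*No two caps meet.* These triples have mass $\tilde O(\varepsilon^6)$. Here $\tilde a_i=\tilde O(n^{-1})$ and, by direct computation, $\tilde t=\tilde O(n^{-2})$. The constraints imply $i+j+k+2l\ge3$. So (6.1) is $\tilde O(n^{-3})$.

*Exactly one pair meets,* say $A_1$ and $A_2$. These triples have mass $\tilde O(\varepsilon^6/n)$. Here $\tilde a_1,\tilde a_2,\tilde t=\tilde O(n^{-1})$, $i+j+l\ge2$, and $we^{|\tilde a_3|}\le C$. So (6.1) is $\tilde O(n^{-2})$.

*At least two pairs meet.* These triples have mass $\tilde O(\varepsilon^6/n^2)$. The terms excluded from (6.1) are of two kinds:

- $l\le1$, and at most one of $i,j,k$ is nonzero;
- $l=0$, exactly two of $i,j,k$ are nonzero, and one of these two equals $1$.

Subtracting them from the full multinomial sum shows that the sum in (6.1) equals
$$
\begin{aligned}
&\Big(1+\frac{\tilde a_1+\tilde a_2+\tilde a_3+\tilde t}n\Big)^n
-\sum_{\rm cyc}\Big[\Big(1+\frac{\tilde a_1}n\Big)^n+(\tilde a_2+\tilde a_3+\tilde t)\Big(1+\frac{\tilde a_1}n\Big)^{n-1}\Big]\\
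&\qquad+2(1+\tilde a_1+\tilde a_2+\tilde a_3+\tilde t)+\frac{n-1}n\sum_{\rm cyc}\tilde a_1\tilde a_2 .
\end{aligned}
$$
Since $we^{a_1+a_2+a_3}\le1$, it follows that (6.1) equals $w\Psi+\tilde O(n^{-1})$.

In the first two cases $t=0$. Combining the three cases with Lemma 7 gives
$$\mathbb E(Z-\mathbb EZ)^3\ge\frac1{80}\int wt^2\,d\Lambda^3-\tilde O(\varepsilon^6n^{-3}).$$
Consider the triples with $1\le n\mu(A_i)\le2$ whose centres are within $c'\varepsilon$ of each other, for a small constant $c'$. They have mass at least $c\varepsilon^6n^{-2}$, and $w,t\ge c$ on them. So $\mathbb E(Z-\mathbb EZ)^3\ge c\varepsilon^6n^{-2}$.

By Theorems 1 and 2, $\operatorname{Var}Z$ has order $\varepsilon^4/n$. Thus $W=f(X)=(Z-\mathbb EZ)/\sqrt{\operatorname{Var}Z}$ satisfies
$$\mathbb EW^3\ge c_0n^{-1/2} \tag{6.2}$$
for some $c_0>0$.

### From skewness to Kolmogorov distance

The estimates of Section 5 apply equally to this scalar $f$. Together with (5.2), they give
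$$\operatorname{Var}\mathbb E[T\mid X]\le C/n,\qquad\|\Delta_jf(X^A)\|_4\le Cn^{-1/2},\qquad\|W\|_4\le C.$$

Fix a smooth compactly supported function $\chi$ equal to $1$ on $[-1,1]$. For $M\ge1$, put $\phi(v)=v^2\chi(v/M)$ and $\psi(v)=v^2-\phi(v)$. Then $|\psi'(v)|\le Cv^2/M$ and $|\psi''(v)|\le C|v|/M$, with $C$ independent of $M$. By (5.1), Taylor's formula and Hölder's inequality,
$$
\begin{aligned}
|\mathbb E[W\psi(W)-\psi'(W)]|
&\le\|\psi'(W)\|_2\sqrt{\operatorname{Var}\mathbb E[T\mid X]}\\
&\quad+\frac CM\sum_Ak_A\sum_{j\notin A}\mathbb E\big[(|W|+|\Delta_jf(X)|)\,|\Delta_jf(X)|^2\,|\Delta_jf(X^A)|\big]\\
&\le\frac{C_1}{M\sqrt n}.
\end{aligned}
$$
The function $g_M(v)=v\phi(v)-\phi'(v)$ is smooth, has compact support, and has mean zero under the standard normal law. Integration by parts gives $|\mathbb Eg_M(W)|\le\|g_M'\|_{L^1}\,\delta(Z)$. Therefore
$$
\frac{c_0}{\sqrt n}\le\mathbb E[W^3-2W]\le\|g_M'\|_{L^1}\,\delta(Z)+\frac{C_1}{M\sqrt n}.
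$$
Choose a fixed $M\ge2C_1/c_0$. Since $\delta(Z)=\delta(V_1(K_n))$, the theorem follows. ∎

## 7. Proof of Theorem 5

Let $\theta=m+4$ if $K$ is the ball and $V$ is a multiple of $V_*$. Otherwise let $\theta=m+2$. Put $S_n=V(K_n)-\mathbb EV(K_n)$ and $s_n^2=\operatorname{Var}S_n$. By Theorems 1 and 2, $s_n^2$ is asymptotic to a positive multiple of $n^{1-2\theta/m}$.

**Increments.** Let $n/2\le r<r'\le n$ and $g(X)=\varepsilon^{-\theta}(S_{r'}-S_r)$. For every $j$,
$$(\Delta_jg(X))^2\le C\sum_{i=r+1}^{r'}I_{ij}(X)B_{ij}(X)^2 .$$
For $j>r'$ the left side vanishes. For $r<j\le r'$, use Lemma 1(a) and the term $i=j$. For $j\le r$, Lemma 1(b) shows that the left side vanishes unless one of the indicators is $1$, and then Lemma 1(a) applies.

By (5.2) and Lemma 6,
$$\|S_{r'}-S_r\|_{2p}\le C_ps_n\sqrt{(r'-r)/n}.$$
Subdivide $[r,n]$ dyadically. At level $j$ there are at most $2^j$ increments. Their maximum has $L^{2p}$ norm at most $C_p2^{j/(2p)-j/2}s_n\sqrt{1-r/n}$. Summing over the levels gives, for integers $p\ge2$,
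$$
\Big\|\max_{r\le r'\le n}|S_n-S_{r'}|\Big\|_{2p}\le C_ps_n\sqrt{1-r/n}. \tag{7.1}
$$
The rest is the classical blocking argument. Fix $0<\gamma<1$.

**Upper bound.** Let $n_k=\lfloor e^{k^\gamma}\rfloor$. By Theorem 3,
$$\mathbb P\big(S_{n_k}>s_{n_k}\sqrt{2\gamma^{-1}\log k}\big)\le k^{-1/\gamma}+Cn_k^{-1/2}.$$
By (7.1),
$$\mathbb P\Big(\max_{n_{k-1}\le n\le n_k}|S_n-S_{n_k}|>s_{n_k}\Big)\le C_pk^{-p(1-\gamma)}.$$
For large $p$ both bounds are summable. Uniformly for $n_{k-1}\le n\le n_k$, we have $s_n\sim s_{n_k}$ and $\log\log n\sim\gamma\log k$. By the Borel–Cantelli lemma, the upper limit in Theorem 5 is at most $1/\gamma$.

**Lower bound.** Let $n_k=k!$ and $n_k'=n_k-n_{k-1}$. Let $S_k'$ be the centred value of $V$ on the convex hull of $\{X_i:n_{k-1}<i\le n_k\}$. The $S'_k$ are independent, and $(S_{n_k},S_k')$ has the same law as $(S_{n_k},S_{n_k'})$.

By (7.1) with $p=2$, we have $\mathbb P(|S_{n_k}-S_k'|>s_{n_k})\le Ck^{-2}$. By Theorem 3 and the Gaussian tail asymptotics,
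$$\sum_k\mathbb P\big(S_k'>s_{n_k'}\sqrt{2\gamma\log k}\big)=\infty.$$
Also $s_{n_k'}\sim s_{n_k}$ and $\log\log n_k\sim\log k$. The two Borel–Cantelli lemmas show that the upper limit is at least $\sqrt\gamma$.

Let $\gamma\uparrow1$. The statement about the lower limit follows by replacing $V$ with $-V$. ∎
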